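\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Chaotic temperature dependence from H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, the same in all dimensions, that in the model of
van Enter and Ruszel the typical bonds of every Gibbs measure alternate
between ferromagnetic and antiferromagnetic as the temperature goes to
zero. Hence no choice of translation-invariant Gibbs measures converges.
With differently shaped wells, no choice of Gibbs measures whatsoever
converges.
\end{abstract}

\section{Introduction}

A lattice system which is cooled need not settle into any ground state.
The first example of such chaotic temperature dependence is due to van
Enter and Ruszel \cite{ER}. It is an $N$-vector model whose potential
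consists of nested wells, alternately ferromagnetic and
antiferromagnetic. In one dimension the bonds are independent, and they
compare the free energies of the wells directly; see also
\cite[Section 6]{BCLMS} and, for smooth potentials, \cite{CR}. In higher
dimensions they appeal to the infinite sequence of first-order transitions
found by van Enter and Shlosman \cite{ES}, which rests on reflection
positivity, chessboard estimates and a contour argument.

In this note we replace all of these by one application of H\"older's
inequality, which separates the $d$ lattice directions and makes the bonds
independent again. The temperatures are explicit, and the width parameter
of the wells need not be small. The ingredients are known. The comparison
of free energies at inverse temperatures of order $6^n$ comes from
\cite{ER}, and our lower bound on the partition function is the one used
in \cite{ES}. Bounding a partition function from above by those of
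subforests is a standard use of convexity, see e.g.\ \cite{WJW}. Biskup
and Koteck\'y \cite{BK} exploited, for related models, the fact that
estimates of volume order do not feel the boundary condition.

One limitation should be stated at once. The assertion which \cite{ER}
draws from \cite{ES} is that the typical bonds of any Gibbs measure
alternate, and we prove this for all Gibbs measures. Weak convergence,
however, tests fixed bonds rather than typical ones. We deduce
non-convergence for all Gibbs measures when $d=1$, and for those which are
translation invariant, or have a common period, when $d\ge2$. Invariance
is also assumed in \cite{BK}, and in the later results for finite spin
spaces \cite{CH,GST}. The wording of \cite{ER} admits arbitrary Gibbs
measures in $d\ge2$ as well. The step from typical to fixed bonds is not
discussed there, and in that generality we do not prove it for their
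potential. In Section 3 we exhibit the obstacle, and prove the
unrestricted statement for another potential with nested wells.

\section{Notation and Result}

We say that chaotic temperature dependence (CTD) occurs at $T=0$ for a
class of Gibbs measures if there are inverse temperatures
$\beta_n\to\infty$ such that no sequence $\mu_n$ from this class, with
$\mu_n$ Gibbs at $\beta_n$, converges weakly. No ground state is then a
limit of such measures as $\beta\to\infty$.

The spins $\sigma_x$, $x\in\mathbb Z^d$, are unit vectors in
$\mathbb R^N$, and the a priori measure $\lambda$ is the uniform
probability on the sphere. For a nearest-neighbour bond $b$ let
$\theta_b\in[0,\pi]$ be the angle between its two spins. Fix
$0<\varepsilon<1$ and put $\varepsilon_k=\varepsilon^{3^k}$. For $k\ge1$
the $k$-th well is $W_k=[0,\varepsilon_k]$ if $k$ is even, and
$W_k=[\pi-\varepsilon_k,\pi]$ if $k$ is odd. The model of \cite{ER} is
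\begin{equation}\label{model}
H=-\sum_b U(\theta_b),\qquad
U=\frac14\,\ind_{W_1}+\sum_{k\ge2}\frac{3}{2^{k+1}}\,\ind_{W_k}.
\end{equation}
(If $\varepsilon_k$ is read as the diameter of a well instead of its
radius, only constants change in the proof.)

The \emph{level} $\ell_b$ of a bond is the largest $k$ with
$\theta_b\in W_k$. It is $0$ if there is no such $k$, and $\infty$ on the
null set where $\theta_b\in\{0,\pi\}$. Summing the geometric series gives
$U(\theta_b)=\frac12-2^{-\ell_b-1}$. Thus $\mu$ is a Gibbs measure
\cite{G} at $\beta$ if, given the spins outside any finite set $\Lambda$,
the spins inside have the distribution
\begin{equation}\label{dlr}
\frac1Z\prod_{b\cap\Lambda\ne\emptyset}
\exp\bigl(-\beta\,2^{-\ell_b-1}\bigr)\,d\lambda^\Lambda .
\end{equation}

For a cube $\Lambda$ with $L^d$ sites let $B_i$ be the set of bonds
$\{x,x+e_i\}$ with $x\in\Lambda$, and let $B=B_1\cup\dots\cup B_d$, so
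that $|B|=dL^d$. Finally, put
\[
c=(N-1)\log\frac1\varepsilon,\qquad \beta_n=\frac{4c}{d}\,6^n .
\]

\begin{theorem}\label{main}
Let $d\ge1$ and $N\ge2$, and let $U$ be given by \eqref{model}. There is a
constant $K=K(N,\varepsilon)$ such that for every $n\ge1$, every Gibbs
measure $\mu_n$ at $\beta_n$ and every cube of side $L$,
\begin{equation}\label{typical}
\frac1{|B|}\sum_{b\in B}\mu_n(\ell_b\ne n)\le
\frac{K}{3^n}+\frac{2^{n+2}}{L}.
\end{equation}
If the $\mu_n$ are translation invariant or have a common period, which is
automatic for $d=1$, then for all neighbours $x,y$
\begin{equation}\label{osc}
(-1)^n\mu_n(\sigma_x\cdot\sigma_y)\longrightarrow1 .
\end{equation}
In particular, CTD occurs at $T=0$ for these measures.
\end{theorem}

For the proof we fix $n$, the cube $\Lambda$ and arbitrary spins outside
it. We write $\beta=\beta_n$ and $t=c3^n$, and we let
$\langle\cdot\rangle$ denote expectation under \eqref{dlr}. Let $M$ be the
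number of bonds in $B$ whose level is not $n$. We will estimate
$\langle e^{tM/d}\rangle$.

Let $p_k$ be the probability that a bond has level $k$ when one of its
spins is fixed and the other has law $\lambda$. By rotation invariance it
does not depend on the fixed spin. A spherical cap of radius $r\le1$ has
measure comparable to $r^{N-1}$, and $\varepsilon_k^{N-1}=e^{-c3^k}$. So
there is a constant $C=C(N,\varepsilon)$ such that $p_k\le Ce^{-c3^k}$ for
all $k\ge0$, and such that a cap of radius $\varepsilon_n/2$ has measure
at least $C^{-1}e^{-t}$.

With $d$ bonds per site, the free energy of the $k$-th well is
\begin{equation}\label{free}
f(k):=c3^k+d\beta\,2^{-k-1}
=t\bigl(3^{k-n}+2^{1+n-k}\bigr)\ge t\bigl(3+|k-n|\bigr),
\end{equation}
with equality at $k=n$. Indeed, the convex function $3^j+2^{1-j}$ takes
the values $\frac{13}3,3,4$ at $j=-1,0,1$.

\medskip

For a lower bound on $Z$, fix a unit vector $u$ and confine each
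$\sigma_x$, $x\in\Lambda$, to the cap of radius $\varepsilon_n/2$ around
$(-1)^{n(x_1+\dots+x_d)}u$. The at most $dL^d$ bonds inside $\Lambda$ then
have level at least $n$. Each of the $2dL^{d-1}$ bonds leaving $\Lambda$
has weight at least $e^{-\beta/2}$. Since $f(n)=3t$, we get
\begin{equation}\label{lower}
Z\ge\bigl(C^{-1}e^{-3t}\bigr)^{L^d}e^{-d\beta L^{d-1}}.
\end{equation}

For the upper bound, put
$w(k)=\exp\bigl(-\beta2^{-k-1}+\frac td\ind_{k\ne n}\bigr)$. We drop from
\eqref{dlr} the weights of the bonds not in $B$, which are at most $1$,
and apply H\"older's inequality:
\begin{equation}\label{holder}
Z\,\langle e^{tM/d}\rangle
\le\int\prod_{i=1}^d\prod_{b\in B_i}w(\ell_b)\,d\lambda^\Lambda
\le\prod_{i=1}^d
\Bigl(\int\prod_{b\in B_i}w(\ell_b)^d\,d\lambda^\Lambda\Bigr)^{1/d}.
\end{equation}
In the $i$-th integral we integrate out the spins in order of increasing
$x_i$. When its turn comes, $\sigma_x$ occurs only in the bond
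$\{x,x+e_i\}$. By \eqref{free} it therefore contributes the factor
\[
\sum_{k\ge0}p_k\,w(k)^d
\le C\sum_{k\ge0}e^{-f(k)+t\ind_{k\ne n}}
\le Ce^{-3t}\Bigl(1+2\sum_{j\ge0}e^{-tj}\Bigr)\le C'e^{-3t},
\]
where $C'=C\bigl(1+2/(1-e^{-c})\bigr)$. So the right side of
\eqref{holder} is at most $(C'e^{-3t})^{L^d}$.

On dividing by \eqref{lower} the factors $e^{-3t}$ cancel, and Jensen's
inequality gives
\[
\frac td\,\langle M\rangle\le\log\langle e^{tM/d}\rangle
\le L^d\log(CC')+d\beta L^{d-1}.
\]
We divide by $tL^d$, use $d\beta/t=2^{n+2}$, and average over the outside
spins with respect to $\mu_n$. This is \eqref{typical}, with
$K=c^{-1}\log(CC')$.

\medskip

Suppose now that every $\mu_n$ is invariant under $q\mathbb Z^d$. If $q$
divides $L$, the $q\mathbb Z^d$-translates of a given bond $b=\{x,y\}$
make up a fraction $1/(dq^d)$ of $B$. Letting $L\to\infty$ in
\eqref{typical} we find
\[
\mu_n(\ell_b\ne n)\le dq^dK\,3^{-n}.
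\]
On the event $\ell_b=n$ we have
$(-1)^n\sigma_x\cdot\sigma_y\ge\cos\varepsilon_n$, and \eqref{osc}
follows. Since $\sigma_x\cdot\sigma_y$ is continuous, the sequence $\mu_n$
has no weak limit. Lastly, a uniformly bounded nearest-neighbour
interaction on $\mathbb Z$ has only one Gibbs measure at each temperature
\cite[Section 8.3]{G}, so for $d=1$ the $\mu_n$ are translation invariant.
This proves the theorem. \hfill$\square$

\section{Final remarks and conclusion}

The alternation of the wells thus follows from the one-bond inequality
\eqref{free} in every dimension, with no knowledge of the phase diagram.
Theorem \ref{main} applies to rotation-invariant, magnetized and N\'eel
ordered phases alike. We end with two observations on Gibbs measures
without periodicity. Neither is used above.

\medskip

{\bf Remark:} For the potential \eqref{model}, the oscillation cannot be
detected in a fixed cube by an estimate which is uniform in the boundary
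condition. In fact, for $\Lambda=\{1,\dots,L\}^d$ there is a boundary
condition under which all bonds meeting $\Lambda$ lie in ferromagnetic
wells, with probability tending to one as $\beta\to\infty$.

To see this, let $D=d(L+1)$ and $j_m=2(J+m)$ for $1\le m\le D$. Take $J$
large and then $\delta>0$ small, so that $\sum_m\varepsilon_{j_m}<\pi/2$
and $D(\varepsilon_{j_m+1}+\delta)<\varepsilon_{j_m}$ for all $m$. For $x$
in or next to $\Lambda$, let $\eta_x$ lie on a fixed great circle at the
angle $\sum_{m\le x_1+\dots+x_d}(\varepsilon_{j_m}-\delta)$. We take
$\eta$ as the boundary condition.

The bonds meeting $\Lambda$ split into straight lines with both ends
fixed. Along such a line the levels $k_1<\dots<k_{L+1}$ of $\eta$ increase
in steps of two. Let $l_1\le\dots\le l_{L+1}$ be the ordered levels of
another configuration on this line, and suppose that the lists first
differ at place $i$. Measure distances on the sphere with antipodal points
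identified. If $l_i>k_i$, the bonds have total length at most
$\sum_{m<i}\varepsilon_{k_m}+D\varepsilon_{k_i+1}$. This is less than the
distance between the two end spins, which is impossible. So $l_i<k_i$, and
the energy of the line exceeds that for $\eta$ by at least
$2^{-k_i}-\frac43\,2^{-k_i-1}\ge\frac13\,2^{-j_D}$. Since the levels are
constant in a neighbourhood of $\eta$, the probability that the lists
differ on some line tends to zero, as claimed.

\medskip

This obstacle disappears if the wells are dense open sets, because a spin
can then enter a well together with all its neighbours, wherever they
point. We choose the temperatures and the wells inductively, in the spirit
of \cite{CH,CR}.

\begin{proposition}
For every $d\ge1$ and $N\ge2$ there is a bounded Borel function $V$ on
$[0,\pi]$ such that, for $H=\sum_bV(\theta_b)$, CTD occurs at $T=0$ for
the class of all Gibbs measures.
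\end{proposition}

For the proof, fix a continuous $\phi:[0,\pi]\to[0,1]$ with $\phi(0)=1$,
such that $\phi(\theta_b)$ has a priori mean less than $1/(10d)$. Put
$\Phi=\sum_{b\ni0}\phi(\theta_b)$. Whatever the values $\tau$ of the
neighbouring spins, $\Phi$ takes a value at least $1$ and a value below
$\frac15$ as $\sigma_0$ varies. For even $n$ let $G_n=\{\Phi>\frac45\}$
and $F_n=\{\Phi<\frac35\}$. For odd $n$ let $G_n=\{\Phi<\frac15\}$ and
$F_n=\{\Phi>\frac25\}$.

We will choose dense, relatively open sets
$[0,\pi]=O_1\supset O_2\supset\cdots$ and put
\[
V=v_k:=2^{-k}\bigl(3-(-1)^k\phi\bigr)\quad\text{on }O_k\setminus O_{k+1},
\]
with $V=0$ on $\bigcap_kO_k$. Note that $2\ge v_1\ge v_2\ge\dots\ge0$.

Given $O_n$, let $A(\tau)$ be the set of $\sigma_0$ for which $G_n$ holds
and all $2d$ angles at the origin lie in $O_n$. It is the intersection of
a non-empty open set with finitely many dense open sets, so its measure is
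positive. By Fatou's lemma this measure is lower semicontinuous in $\tau$,
so by compactness it is at least some $a_n>0$. Choose $\beta'_n\ge n$ with
$\exp(-\beta'_n2^{-n}/5)\le a_n/n$. Then let $O_{n+1}$ be the intersection
of $O_n$ with an open neighbourhood of the rationals. We take this
neighbourhood so small that the set $E(\tau)$ of those $\sigma_0$ for
which some angle at the origin lies in $O_{n+1}$ has measure at most
$a_ne^{-4d\beta'_n}/(2n)$ for all $\tau$.

Consider the law of $\sigma_0$ given $\tau$ at $\beta'_n$. The energy
$h=\sum_{b\ni0}V(\theta_b)$ lies in $[0,4d]$, so $E$ has probability at
most $1/n$. Outside $E$ we have $h\ge2^{-n}(6d-(-1)^n\Phi)$, with equality
on $A\setminus E$. Hence the values of $h$ on $F_n\setminus E$ exceed
those on $A\setminus E$ by at least $2^{-n}/5$. As
$\lambda(A\setminus E)\ge a_n/2$, the set $F_n\setminus E$ has probability
at most $2/n$. Thus $\mu_n(F_n)\le3/n$ for every Gibbs measure $\mu_n$ at
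$\beta'_n$. The expectation of the continuous function $\Phi$ therefore
has lower limit at least $\frac35$ along even $n$, and upper limit at most
$\frac25$ along odd $n$. \hfill$\square$

\medskip

We leave open whether, for the potential \eqref{model} itself and $d\ge2$,
some sequence of Gibbs measures at the $\beta_n$, without a common period,
can converge. By \eqref{typical} it could do so only by placing the origin
among the exceptional bonds, whose density tends to zero.

\end{document}
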